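\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\txi}{\widetilde{\xi_\CC}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}: }
\newcommand{\QED}{Q.E.D.\medskip}

\begin{document}

\title[Anomaly cancellation and modularity: the converse]{Anomaly cancellation and modularity: the converse in rank at least sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu and Zhang derived the Green-Schwarz factorization formula for $E_8\times E_8$ from a modular form of weight 14. We prove a converse for every compact connected gauge group and every real representation with finite kernel. With one gravitino and charged fermions of one chirality, factorization of the anomaly forces the rank to be at most 16. In rank 16 it forces the nonzero weights to be the roots of an even unimodular lattice. The factorization then comes from a modular form, and the spectrum is a restriction of that of the $E_8\times E_8$, $SO(32)$ or $Sp(16)$ string. Supersymmetry is not assumed, and the group may be a torus. We also show that the converse fails in rank 15, and that the sharp rank bound for arbitrarily many neutral gravitini is 28.
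\end{abstract}

\maketitle

\section*{Introduction}

In \cite{HLZ1} and \cite{HLZ2}, Han, Liu and Zhang obtained the Green-Schwarz factorization formulas \cite{GS} for $SO(32)$ and $E_8\times E_8$ from modular forms, together with extensions involving a line bundle. The principle that modular invariance implies factorization goes back to Schellekens and Warner \cite{SW}. In these works the modular object is given in advance. Here we start from the factorization and recover the modular object, along with the gauge algebra and its representation.

Consider a fiber bundle $Z\to X\to B$ with ten dimensional fibers. Write $TZ$ for the vertical tangent bundle, with a Euclidean connection, $T_\CC Z$ for its complexification and $p_i$ for its Pontryagin forms. Let $G$ be a compact connected Lie group of rank $r\ge1$, with Lie algebra $\mathfrak g$ and Cartan subalgebra $\mathfrak t$. Let $R$ be a finite dimensional real representation of $G$ {\it with finite kernel}; this can always be arranged by dividing out the kernel. A principal $G$ bundle with connection over $X$ gives a vector bundle $W$ with fiber $R\otimes\CC$. For $m\in\ZZ$, put
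\begin{equation}\label{I12}
I_{12}(R,m)=\left\{\widehat A(TZ)\ch(W+T_\CC Z+m)\right\}^{(12)}.
\end{equation}
This is the anomaly of one gravitino, spin $\frac12$ fermions of the same chirality in $R$, and neutral spin $\frac12$ fermions of either chirality. We regard it as a universal polynomial in $p_1,p_2,p_3$ and the invariant polynomials of $\mathfrak g$. We say that it {\it factorizes} if it is the product of two such polynomials, of form degrees 4 and 8.

The formula of \cite{GS} and \cite[Corollary 0.1]{HLZ2} concerns $G=E_8\times E_8$, $R=\mathfrak g$ and $m=-2$. It reads
\begin{equation}\label{GS}
I_{12}(R,m)=\left(p_1+\frac1{30}c_2(W)\right)\cdot I_8 .
\end{equation}
The same formula holds for the adjoint representation of $SO(32)$. It also holds for the real form of the representation $\Lambda^2\CC^{32}$ of $Sp(16)=USp(32)$, which occurs in Sugimoto's non-supersymmetric string \cite{Su}.

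The uniqueness results that we know of rely on supersymmetry, which forces the charged fermions into the adjoint representation. A case analysis then leaves $SO(32)$, $E_8\times E_8$, $E_8\times U(1)^{248}$ and $U(1)^{496}$ (cf. \cite{An}). Adams, DeWolfe and Taylor \cite{ADT} excluded the last two. Kim, Shiu and Vafa \cite{KSV} obtained a central charge bound, which implies $r\le16$, from the existence and unitarity of a supersymmetric probe string.

We prove that factorization alone gives $r\le 16$, for arbitrary $G$ and $R$, and that in rank 16 it is equivalent to the existence of the lattice behind the modular form.

\begin{theorem}\label{main}
Suppose that $r\ge16$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $I_{12}(R,m)$ factorizes.
\item[(ii)] One has $r=16$ and $\dim R+m=494$. For some Euclidean inner product on $\mathfrak t^*$, the nonzero weights of $R\otimes\CC$ are the roots of an even unimodular lattice $\Lambda\subset\mathfrak t^*$, each with multiplicity one.
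\item[(iii)] One has $r=16$. There is an embedding of $\mathfrak g$ into a Lie algebra $\mathfrak k$ under which the virtual representation $R+m+2$ is the restriction of $R_0$, where $(\mathfrak k,R_0)$ is one of
$$(\mathfrak e_8\oplus\mathfrak e_8,\ \mathrm{ad}),\qquad(\mathfrak{so}(32),\ \mathrm{ad}),\qquad(\mathfrak{sp}(16),\ (\Lambda^2\CC^{32})_\RR).$$
\end{enumerate}
\end{theorem}

That (ii) and (iii) imply (i) is known from the works cited above. The new assertion is that (i) implies (ii) and (iii).

Theorem \ref{main} also determines the scope of the generalized formula of \cite[Theorem 0.1]{HLZ2} in rank at least 16. Let $\xi$ be an oriented Euclidean plane bundle with connection over $X$, with Euler form $c$. Put $\txi=\xi\otimes\CC-\CC^2$ and
$$P=p_1-3c^2+\frac1{30}c_2(W),\qquad \mathfrak A=W+T_\CC Z+m-3\txi-\txi\otimes\txi .$$

\begin{corollary}\label{twisted}
Suppose that $r\ge16$. The identity
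\begin{equation}\label{HLZ}
\left\{\widehat A(TZ)e^{\frac c2}\ch(\mathfrak A)\right\}^{(12)}
=P\cdot\left\{-\frac{e^{P/24}-1}{P}\widehat A(TZ)e^{\frac c2}\ch(\mathfrak A)+e^{P/24}\widehat A(TZ)e^{\frac c2}\right\}^{(8)}
\end{equation}
holds universally if and only if the conditions of Theorem \ref{main} hold. In that case it is the relation between the first two Fourier coefficients of a modular form of weight 14 built from the theta function of $\Lambda$.
\end{corollary}

\begin{remark}
The arXiv text of \cite{HLZ2} prints $\txi+3\txi\otimes\txi$ where we have $-3\txi-\txi\otimes\txi$. Multiplying out the factors in its formula (2.15) gives the latter expression.
\end{remark}

When $G$ is a torus there are no roots or Casimir operators to work with, and the charges are arbitrary. Accordingly, Theorem \ref{main} rests on a statement about real vectors, with no hypothesis on their number, lengths, symmetry or integrality.

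\begin{theorem}\label{vectors}
Let $v_1,\dots,v_n$ be nonzero vectors in $\RR^r$, with repetitions allowed. Suppose that for all $x\in\RR^r$,
\begin{align}
\sum_i(v_i\cdot x)^2&=30|x|^2,\label{M2}\\
\sum_i(v_i\cdot x)^6&=\frac54|x|^2\sum_i(v_i\cdot x)^4-\frac{15}2|x|^6.\label{M6}
\end{align}
Then $r\le16$. If $r=16$, then $n=240$, $|v_i|^2=2$ for all $i$, and the vectors $\pm v_i$ form a root system of type $E_8\oplus E_8$ or $D_{16}$.
\end{theorem}

A special case concerns spherical designs of harmonic index $\{2,6\}$, in the terminology of \cite{ZB}.

\begin{corollary}\label{design}
Consider a centrally symmetric set of 480 points on the sphere $|v|^2=2$ in $\RR^{16}$. If every homogeneous harmonic polynomial of degree 2 or 6 sums to zero over it, then it is a root system of type $E_8\oplus E_8$ or $D_{16}$.
\end{corollary}

Our last theorem shows that the hypotheses on the rank and on the number of gravitini are needed.

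\begin{theorem}\label{sharp}
{\rm (a)} For $G=E_8\times E_6\times U(1)$, which has rank 15, there are pairs $(R,m)$ such that $I_{12}(R,m)$ factorizes and $R\otimes\CC$ has arbitrarily many nonzero weights, counted with multiplicity. In particular, they need not be restrictions of the three spectra in Theorem \ref{main}.

{\rm (b)} If $\{\widehat A(TZ)\ch(W+kT_\CC Z+m)\}^{(12)}$ factorizes for some integer $k\ge1$, then $r\le28$. The value 28 is attained for suitable $G,R,k,m$.
\end{theorem}

\begin{remark}
The hypothesis on chirality is needed as well. The Schwarz-Witten formula \cite{ScW}, \cite{HLZ1} gives factorizations for virtual representations in arbitrarily large rank. The examples in Theorem \ref{sharp}(a) have $m<-2$, and we do not decide whether the converse survives in rank 15 under the extra condition $m=-2$.
\end{remark}

Section 1 expresses the anomaly through weights. Section 2 proves Theorem \ref{vectors}; its main step is a cubic trace identity, Proposition \ref{cubic}. Section 3 derives Theorem \ref{main} and Corollary \ref{twisted}, and Section 4 proves Theorem \ref{sharp}.

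\section{The anomaly form in terms of weights}

In this section we recall the standard computation of the anomaly (cf. \cite{GS}) in the form that we need.

Since $R$ is real, its nonzero weights can be listed, with multiplicity, as $\pm v_1,\dots,\pm v_n$. The corresponding Chern roots of $W$ are $\pm v_i(y)$, where $y$ is a formal $\mathfrak t$-valued two form. Put
$$\sigma_j=\sum_iv_i(y)^j,\qquad Q=\frac{\sigma_2}{30}=-\frac1{30}c_2(W),\qquad N=\dim R+m .$$
The weights span $\mathfrak t^*$ because the kernel of $R$ is finite. So $Q$ is positive definite. We use it to identify both $\mathfrak t$ and $\mathfrak t^*$ with Euclidean $\RR^r$. Then $Q=|y|^2$, and \eqref{M2} holds by definition.

\begin{lemma}\label{criterion}
$I_{12}(R,m)$ factorizes if and only if $N=494$ and \eqref{M6} holds.
\end{lemma}

\pf{Proof} We have
\begin{align*}
\widehat A(TZ)&=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760}+\frac{-31p_1^3+44p_1p_2-16p_3}{967680}+\cdots,\\
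\ch(T_\CC Z)&=10+p_1+\frac{p_1^2-2p_2}{12}+\frac{p_1^3-3p_1p_2+3p_3}{360}+\cdots,\\
\ch(W+m)&=N+30Q+\frac{\sigma_4}{12}+\frac{\sigma_6}{360}+\cdots.
\end{align*}
Multiplying out gives
\begin{equation}\label{expand}
\begin{split}
I_{12}(R,m)={}&(N-494)\{\widehat A(TZ)\}^{(12)}+\frac1{360}\left(\sigma_6-\frac54Q\sigma_4+\frac{15}2Q^3\right)\\
&+(p_1-Q)\left(\frac{p_2+p_1Q+Q^2}{48}-\frac{p_1^2}{64}-\frac{\sigma_4}{288}\right).
\end{split}
\end{equation}
So the two conditions are sufficient.

Conversely, a product of polynomials of degrees 4 and 8 does not involve $p_3$. Hence $N=494$. Comparing the coefficients of $p_2$ then shows that the factor of degree 4 is a multiple of $p_1-Q$. Setting $p_1=Q$ gives \eqref{M6}. \QED

\section{Recovering the root system from the factorization}

Throughout this section we assume \eqref{M2} and \eqref{M6}, and write
$$t_i=|v_i|^2,\qquad u_{ij}=v_i\cdot v_j .$$
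The bound on $r$ uses a nonnegative test polynomial, as in the method of Delsarte, Goethals and Seidel \cite{DGS}. For the case of equality we pass to sums over triples of vectors, an idea familiar from the bounds of Bachoc and Vallentin \cite{BV}. No result of these papers is needed.

\subsection{The bound on the rank}
Let $\Delta$ be the Euclidean Laplacian. Sixth powers of linear forms span the homogeneous sextics. Therefore \eqref{M6} gives
\begin{equation}\label{R6}
\sum_if(v_i)=\frac1{24}\sum_i(\Delta f)(v_i)-\frac1{96}\Delta^3f
\end{equation}
for every homogeneous sextic $f$. Here $\Delta^3f$ is 48 times the mean of $f$ for the standard Gaussian measure. Taking $f=|v|^6$, and using $\sum t_i=30r$, we get
\begin{equation}\label{average}
\sum_it_i\left[t_i\left(\frac{r+4}4-t_i\right)-\frac{(r+2)(r+4)}{60}\right]=0.
\end{equation}

\begin{lemma}\label{rank}
One has $t_i<\frac{21}{10}$ for all $i$, and $r\le16$.
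\end{lemma}

\pf{Proof} For a unit vector $x$, put $s_j=(v_j\cdot x)^2$. By \eqref{M2} and \eqref{M6},
$$\sum_js_j\left(s_j-\frac58\right)^2=-\frac{15}2+\frac{25}{64}\cdot30=\frac{135}{32}.$$
Choosing $x=v_i/|v_i|$ gives $t_i(t_i-\frac58)^2\le\frac{135}{32}$. This fails for $t_i\ge\frac{21}{10}$.

Suppose that $r\ge17$. The bracket in \eqref{average} increases with $t_i$ on $[0,\frac{21}{10}]$. So it is less than
$$\frac{21(r+4)}{40}-\frac{441}{100}-\frac{(r+2)(r+4)}{60}.$$
This equals $-\frac7{200}$ at $r=17$ and decreases for $r\ge17$, which contradicts \eqref{average}. \QED

\subsection{A cubic trace identity}
For the rest of the section, $r=16$. Put $\varepsilon_i=t_i-2$, and define symmetric operators on $\RR^{16}$ by
$$J=\sum_i\varepsilon_iv_iv_i^T,\qquad C=\sum_it_iv_iv_i^T=60+J .$$
We write $J(x)=x\cdot Jx$ and $C(x)=x\cdot Cx$, and set
$$V=\tr J,\qquad b_2=\tr J^2,\qquad b_3=\tr J^3.$$

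Applying \eqref{R6} to $f(v)=|v|^2(v\cdot x)^4$ gives
\begin{equation}\label{eps4}
\sum_i\varepsilon_i(v_i\cdot x)^4=\frac12|x|^2J(x).
\end{equation}
Hence, for every homogeneous quartic $f$,
\begin{equation}\label{R4}
\sum_it_if(v_i)=2\sum_if(v_i)+\frac1{24}\sum_i\varepsilon_i(\Delta f)(v_i).
\end{equation}
The Laplacian of \eqref{eps4} in $x$ gives $\sum\varepsilon_it_iv_iv_i^T=\frac53J+\frac V{12}$. Adding $2C$, we find
\begin{equation}\label{t2}
\sum_it_i^2v_iv_i^T=120+\frac{11}3J+\frac V{12}.
\end{equation}
Taking traces yields
\begin{equation}\label{moments}
\sum_it_i=480,\qquad\sum_it_i^2=960+V,\qquad\sum_it_i^3=1920+5V,
\end{equation}
and therefore
\begin{equation}\label{V}
V=\sum_it_i\varepsilon_i^2\ge0.
\end{equation}
Thus $V$ vanishes exactly when all $t_i$ equal 2.

Let $F$ be the symmetric four-linear form with $F(x):=F(x,x,x,x)=\sum_i(v_i\cdot x)^4$. Introduce the $n\times n$ matrices
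$$A_k=(u_{ij}^k)\quad(k=1,2,3),\qquad D=\mathrm{diag}(t_i),\qquad H=A_3-A_1 .$$
The Gram matrix $A_1$ is positive semidefinite, with $A_1^2=30A_1$ and $\tr A_1=480$. Finally, put
$$\kappa=\sum_iJ(v_i)^2,\qquad d=\tr\big((H-6)A_1\big),\qquad\Xi=\tr\big((H-6)^2A_1\big)\ge0 .$$
Our goal is to show that $V=0$ and $H=6$.

\begin{proposition}\label{cubic}
One has
\begin{equation}\label{key}
\tr H^3+\frac12\Xi-51840=\frac{Vd}{64}-\frac9{16}V^2+\frac3{16}\kappa-\frac92b_2+\frac1{32}b_3 .
\end{equation}
\end{proposition}

\pf{Proof} We use the auxiliary quantities
\begin{gather*}
a=\sum_{i,j}u_{ij}^4,\qquad\beta=\sum_{i,j}u_{ij}^3\,(v_i\cdot Jv_j)=\sum_iF(Jv_i,v_i,v_i,v_i),\\
S=\tr A_2^3,\qquad Y=\tr(A_3^2A_1),\qquad U=\sum_{i,j,k}u_{ij}^4u_{ik}^2u_{jk}^2 .
\end{gather*}

{\it Step 1: sums containing the lengths.} From $C=60+J$ and \eqref{t2},
\begin{gather*}
\tr(CJ)=60V+b_2,\qquad\sum_iC(v_i)J(v_i)=3600V+60b_2+\kappa,\\
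\sum_it_i^2J(v_i)=120V+\frac{11}3b_2+\frac{V^2}{12},\qquad
\sum_it_i^2C(v_i)=115200+420V+\frac{11}3b_2+\frac{V^2}{12}.
\end{gather*}
Since $\Delta F=12C(x)$, formula \eqref{R4} gives
\begin{equation}\label{s1}
\sum_it_iF(v_i)=2a+30V+\frac12b_2 .
\end{equation}
By \eqref{eps4}, $\sum_jt_j(v_j\cdot x)^4=2F(x)+\frac12|x|^2J(x)$. Hence
\begin{equation}\label{s2}
\sum_{i,j}t_it_ju_{ij}^4=4a+120V+\frac{17}6b_2+\frac{V^2}{24}.
\end{equation}
Summing \eqref{M6} over $x=v_j$, and using \eqref{moments} and \eqref{s1}, gives
\begin{equation}\label{s3}
\tr A_3^2=\frac52a-14400+\frac58b_2 .
\end{equation}

The quartic $f(x)=F(Jx,x,x,x)$ satisfies
$$\Delta f=6\sum_j\left[t_j(Jv_j\cdot x)(v_j\cdot x)+J(v_j)(v_j\cdot x)^2\right].$$
So \eqref{R4} gives
\begin{equation}\label{s4}
\sum_it_iF(Jv_i,v_i,v_i,v_i)=2\beta+\frac14(60b_2+b_3+\kappa).
\end{equation}
The sextic $f(x)=F(x)J(x)$ satisfies
\begin{align*}
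\Delta f&=12C(x)J(x)+16F(Jx,x,x,x)+2VF(x),\\
\Delta^3f&=48\left[3V(960+V)+12(60V+b_2)\right].
\end{align*}
So \eqref{R6} gives
\begin{equation}\label{s5}
\sum_iF(v_i)J(v_i)=\frac23\beta+\frac{Va}{12}+\frac12\kappa+24b_2-\frac32V^2 .
\end{equation}

Next take $f(x)=\sum_jF(x,v_j,v_j,v_j)(x\cdot v_j)^3$. Then $\sum_if(v_i)=Y$, and
$$\Delta f=6\sum_j\left[t_jF(x,v_j,v_j,v_j)(x\cdot v_j)+F(v_j)(x\cdot v_j)^2\right].$$
Thus $\sum\varepsilon_i(\Delta f)(v_i)$ is six times the sum of \eqref{s4} and \eqref{s5}. By \eqref{R4},
\begin{equation}\label{s6}
\tr(DA_1A_3^2)=2Y+\frac23\beta+\frac{Va}{48}+\frac3{16}\kappa+\frac{39}4b_2+\frac1{16}b_3-\frac38V^2 .
\end{equation}
Lastly take $f(x)=\sum_{j,k}u_{jk}^2(v_j\cdot x)^2(v_k\cdot x)^2$. Then $\sum_if(v_i)=S$, and
$$\Delta f=4\sum_kC(v_k)(v_k\cdot x)^2+8\sum_{j,k}u_{jk}^3(v_j\cdot x)(v_k\cdot x).$$
By \eqref{R4},
\begin{equation}\label{s7}
\tr(DA_2^3)=2S+\frac13\beta+\frac16\kappa+600V+10b_2 .
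\end{equation}

{\it Step 2: polarization.} Polarizing \eqref{M6} gives
\begin{equation}\label{P33}
\begin{split}
\sum_k(v_k\cdot x)^3(v_k\cdot y)^3={}&\frac14|x|^2F(x,y,y,y)+\frac14|y|^2F(x,x,x,y)+\frac34(x\cdot y)F(x,x,y,y)\\
&-\frac92|x|^2|y|^2(x\cdot y)-3(x\cdot y)^3
\end{split}
\end{equation}
and
\begin{equation}\label{P42}
\begin{split}
\sum_k(v_k\cdot x)^4(v_k\cdot y)^2={}&\frac1{12}|y|^2F(x)+\frac23(x\cdot y)F(x,x,x,y)+\frac12|x|^2F(x,x,y,y)\\
&-\frac32|x|^4|y|^2-6|x|^2(x\cdot y)^2 .
\end{split}
\end{equation}
We put $x=v_i$ and $y=v_j$ in these formulas.

Multiply \eqref{P33} by $u_{ij}$ and sum over $i,j$. Since $\sum_it_iu_{ij}v_i=Cv_j$, the result is
$$Y=\frac12(60a+\beta)+\frac34S-\frac92\tr C^2-3a .$$
As $\tr C^2=57600+120V+b_2$, this says
\begin{equation}\label{S}
\frac34S=Y-27a-\frac12\beta+259200+540V+\frac92b_2 .
\end{equation}
Multiply \eqref{P42} by $u_{ij}^2$ and sum. Using \eqref{s1}, \eqref{s5} and \eqref{s7}, we get
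\begin{align*}
U&=\frac1{12}\sum_iF(v_i)C(v_i)+\frac23Y+\frac12\tr(DA_2^3)-\frac32\sum_it_i^2C(v_i)-6\sum_it_iF(v_i)\\
&=S+\frac23Y-2a-172800-360V+\frac29\beta+\frac{Va}{144}+\frac18\kappa+b_2-\frac14V^2 .
\end{align*}
Eliminating $S$ by \eqref{S} gives
\begin{equation}\label{U}
\frac34U=\frac32Y-\frac{57}2a+129600+270V-\frac13\beta+\frac{Va}{192}+\frac3{32}\kappa+\frac{21}4b_2-\frac3{16}V^2 .
\end{equation}
Now multiply \eqref{P33} by $u_{ij}^3$ and sum, to obtain
$$\tr A_3^3=\frac12\tr(DA_1A_3^2)+\frac34U-\frac92\sum_{i,j}t_it_ju_{ij}^4-3\tr A_3^2 .$$
Substitute \eqref{s6}, \eqref{U}, \eqref{s2} and \eqref{s3}. The terms in $\beta$ cancel, leaving
\begin{equation}\label{prekey}
\tr A_3^3-\frac52Y+54a-172800=\frac{V(a-17280)}{64}-\frac9{16}V^2+\frac3{16}\kappa-\frac92b_2+\frac1{32}b_3 .
\end{equation}

{\it Step 3: passage to $H$.} We have $\tr(HA_1)=a-14400$, so $d=a-17280$. With $A_3=H+A_1$ and $A_1^2=30A_1$, the left hand side of \eqref{prekey} becomes
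$$\tr H^3+\frac12\tr(H^2A_1)-6\tr(HA_1)-43200=\tr H^3+\frac12\Xi-51840 .$$
This proves \eqref{key}. \QED

\subsection{The case of equality}
We now estimate the two sides of \eqref{key}.

\begin{lemma}\label{upper}
The right hand side of \eqref{key} is at most $225V+\frac5{96}\Xi$.
\end{lemma}

\pf{Proof} By Lemma \ref{rank}, $\varepsilon_i<\frac1{10}$. So the eigenvalues of $J$ are at most 3, and $b_3\le3b_2$. Also
$$\kappa\le\sum_it_i|Jv_i|^2\le\frac{21}{10}\cdot30\,b_2=63b_2 .$$
For a unit vector $x$, the Cauchy-Schwarz inequality and \eqref{M2} give $J(x)^2\le30\sum\varepsilon_i^2(v_i\cdot x)^2$. Summing over an orthonormal eigenbasis of $J$, and using \eqref{V}, gives $b_2\le30V$. Therefore
$$\frac3{16}\kappa-\frac92b_2+\frac1{32}b_3\le\frac{237}{32}b_2\le225V .$$
By Cauchy-Schwarz again, $d^2\le\Xi\tr A_1=480\,\Xi$. Hence
$$\frac{Vd}{64}-\frac9{16}V^2\le\frac{d^2}{9216}\le\frac5{96}\Xi .$$
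Adding the two estimates proves the lemma. \QED

Write $H=H_+-H_-$ for the spectral decomposition of $H$ into positive and negative parts. Then $\tr H^3=\tr H_+^3-\tr H_-^3$.

\begin{lemma}\label{plus}
One has $\tr H_+^3\ge51840+783V$.
\end{lemma}

\pf{Proof} We claim that for all $t>0$,
\begin{equation}\label{scalar}
\max(t^3-t,0)^3\ge27t^2(9t-16).
\end{equation}
For $t\le1$ the right hand side is negative. For $t\ge1$, put $h(t)=t^2(t^2-1)^3$. Taylor's formula at $t=2$ reads
$$h(t)=108+540(t-2)+\ell(t)(t-2)^2,\qquad\ell(t)=\int_0^1(1-s)\,h''\big(2+s(t-2)\big)\,ds .$$
As a polynomial in $t-1$, $h$ has nonnegative coefficients. So $h''$ and $\ell$ increase on $[1,\infty)$. From $h(1)=0$ we get $\ell(1)=432$. In particular,
$$h(t)\ge108+540(t-2)+243(t-2)^2=27t(9t-16).$$
Multiplying by $t$ proves \eqref{scalar}.

Now $(H_+)_{ii}\ge\max(H_{ii},0)$ and $H_{ii}=t_i^3-t_i$. By Jensen's inequality, \eqref{scalar} and \eqref{moments},
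$$\tr H_+^3\ge\sum_i\big((H_+)_{ii}\big)^3\ge27\big(9(1920+5V)-16(960+V)\big)=51840+783V .$$
\QED

\begin{lemma}\label{minus}
One has $\tr H_-^3\le450V+\frac{25}{72}\Xi$.
\end{lemma}

\pf{Proof} For $\psi\in\RR^n$, put
$$z_\psi=\sum_i\psi_iv_i,\qquad z'_\psi=\sum_i\psi_i\varepsilon_iv_i,\qquad K=\sum_i\psi_iv_i^{\otimes3}.$$
Then $\psi\cdot A_1\psi=|z_\psi|^2$ and $\psi\cdot A_3\psi=|K|^2$. Contracting two indices of $K$ gives the vector $w=2z_\psi+z'_\psi$. The tensor
$$K'_{abc}=\frac13(\delta_{ab}w_c+\delta_{ac}w_b+\delta_{bc}w_a)$$
on $\RR^{16}$ has $|K'|^2=6|w|^2$ and $\langle K,K'\rangle=|w|^2$. Thus $|K|^2\ge|w|^2/6$. Moreover
$$|w|^2=3|z_\psi|^2-3|z'_\psi|^2+|z_\psi+2z'_\psi|^2 .$$
It follows that
\begin{equation}\label{neg}
-\psi\cdot H\psi=|z_\psi|^2-|K|^2\le\frac12|z_\psi|^2+\frac12|z'_\psi|^2 .
\end{equation}

Let $\psi$ be a unit eigenvector of $H$ with eigenvalue $-\nu<0$. Then $\nu\le|z_\psi|^2\le30$, and so $\nu\le\frac56(\nu+6)$. Multiplying \eqref{neg} by $\nu^2$ gives
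$$\nu^3\le\frac{25}{72}(\nu+6)^2|z_\psi|^2+450|z'_\psi|^2 .$$
If $\psi$ runs over a full orthonormal eigenbasis of $H$, with eigenvalues $\lambda_\psi$, then
$$\sum_\psi(\lambda_\psi-6)^2|z_\psi|^2=\Xi,\qquad\sum_\psi|z'_\psi|^2=\sum_i\varepsilon_i^2t_i=V .$$
Summing over the negative eigenvalues proves the lemma. \QED

\pf{Proof of Theorem \ref{vectors}} Lemma \ref{rank} gives $r\le16$. Let $r=16$. By Proposition \ref{cubic} and Lemmas \ref{upper}--\ref{minus},
$$(783-450-225)V+\left(\frac12-\frac{25}{72}-\frac5{96}\right)\Xi=108V+\frac{29}{288}\Xi\le0 .$$
Hence $V=\Xi=0$. So all $t_i$ equal 2, $n=240$ and $J=0$. Lemma \ref{minus} shows that $H$ is positive semidefinite, and \eqref{key} gives $\tr H^3=51840=216n$. Since $\tr H=6n$,
$$\tr\big((H-6)^2(H+12)\big)=\tr H^3-108\tr H+432n=0 .$$
Thus $H=6$. For $i\ne j$ this says $u_{ij}^3=u_{ij}$, that is, $u_{ij}\in\{0,\pm1\}$.

So the $\pm v_i$ are 480 distinct vectors of square length 2, and they generate a positive definite even lattice of rank 16. The vectors of square length 2 in that lattice form a root system whose components have type $A$, $D$ or $E$ (cf. \cite[Chapter 4]{CS}). A component of rank $l$ and Coxeter number $h$ has $lh$ roots. For $l\le16$ one has $h\le30$, with equality only for $E_8$ and $D_{16}$. Hence the root system is $E_8\oplus E_8$ or $D_{16}$, and the $\pm v_i$ exhaust it. \QED

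\pf{Proof of Corollary \ref{design}} Choose one vector from each antipodal pair. The hypothesis in degree 2 gives \eqref{M2}.

Fix a unit vector $x$, and restrict functions of $v$ to the sphere $|v|^2=2$. The harmonic component of degree 4 of $(v\cdot x)^6$ is $\frac{15|v|^2}{r+8}=\frac54$ times that of $(v\cdot x)^4$. So $(v\cdot x)^6-\frac54(v\cdot x)^4$ has components only in degrees 0, 2 and 6. Its mean is $\frac1{48}-\frac54\cdot\frac1{24}=-\frac1{32}$. Its sum over the 240 vectors is therefore $-\frac{15}2$. This is \eqref{M6}, and Theorem \ref{vectors} applies. \QED

\section{Derivation of the modular form and of the gauge algebra}

We first recall how a lattice produces the factorization. The argument is that of \cite[Section 2]{HLZ2} (see also \cite{SW}), written for an arbitrary even unimodular lattice of rank 16.

\begin{proposition}\label{modular}
Condition {\rm (ii)} of Theorem \ref{main} implies \eqref{HLZ}.
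\end{proposition}

\pf{Proof} By Witt's classification (cf. \cite{CS}), the root system of $\Lambda$ is $E_8\oplus E_8$ or $D_{16}$. Both satisfy \eqref{M2}. So the inner product in (ii) is that of Section 1, and $P=p_1-3c^2-|y|^2$. Let $q=e^{2\pi\sqrt{-1}\tau}$, and set
$$\phi(z)=\frac{z/2}{\sinh(z/2)}\prod_{l=1}^\infty\frac{(1-q^l)^2}{(1-q^le^z)(1-q^le^{-z})},\qquad
\Theta_\Lambda(y)=\sum_{\gamma\in\Lambda}q^{|\gamma|^2/2}e^{\gamma\cdot y}.$$
We use two standard consequences of the transformation laws of theta functions and of the Eisenstein series $E_2=1-24q-\cdots$ (cf. \cite{Za}, \cite{HLZ2}). The Taylor coefficient of degree $k$ of $e^{E_2z^2/24}\phi(z)$ is a modular form of weight $k$ over $SL(2,\ZZ)$. The Taylor coefficients of degree $k$ of $e^{-E_2|y|^2/24}\Theta_\Lambda(y)$ are modular forms of weight $8+k$.

Let $\pm x_1,\dots,\pm x_5$ be the Chern roots of $T_\CC Z$. Then
$$\mathcal Q(\Lambda,\xi,\tau)=\left\{e^{E_2P/24}\,\frac{\phi(c)}{\phi(2c)}\,\Theta_\Lambda(y)\prod_{j=1}^5\phi(x_j)\right\}^{(12)}$$
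is a modular form of weight 14. So it is a multiple of $E_4^2E_6=1-24q+\cdots$. Modulo $q^2$,
\begin{align*}
\prod_j\phi(x_j)&\equiv\widehat A(TZ)\big(1+q\ch(T_\CC Z-10)\big),\\
\frac{\phi(c)}{\phi(2c)}&\equiv\cosh\left(\frac c2\right)\big(1-q\ch(3\txi+\txi\otimes\txi)\big),\\
\Theta_\Lambda(y)&\equiv1+q\ch(W+m-14).
\end{align*}
The last line is where (ii) is used. Comparing the first two Fourier coefficients, we get
$$\left\{e^{P/24}\widehat A(TZ)\cosh\left(\frac c2\right)\big(\ch(\mathfrak A)-P\big)\right\}^{(12)}=0 .$$
All forms here have degree divisible by 4, so $\cosh(c/2)$ may be changed to $e^{c/2}$. Rearranging gives \eqref{HLZ}. \QED

\pf{Proof of Theorem \ref{main}} Assume (i). By Lemma \ref{criterion} and Theorem \ref{vectors}, $r=16$ and $N=494$, and the nonzero weights form a root system $\Phi$ of type $E_8\oplus E_8$ or $D_{16}$, with multiplicity one. These are the root systems of the two even unimodular lattices of rank 16. So (ii) holds. Conversely, (ii) implies (i) by Proposition \ref{modular} with $\xi$ trivial.

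Condition (iii) implies (ii). Indeed $\mathfrak t$ is then a Cartan subalgebra of $\mathfrak k$, and the nonzero weights of $\Lambda^2\CC^{32}$ are the roots $\pm e_i\pm e_j$ of $D_{16}$.

It remains to deduce (iii) from (i) and (ii). Let $\Sigma$ be the root system of $\mathfrak g$, possibly empty. The Weyl group preserves the weights, hence the inner product. For $\alpha\in\Sigma$ and $w\in\Phi$, the number $n_w=2(w\cdot\alpha)/|\alpha|^2$ is an integer. If $n_w>0$, then $w-\alpha$ is a weight, and
$$|w-\alpha|^2=2-(n_w-1)|\alpha|^2 .$$
If some $n_w\ge2$, the weight $w-\alpha$ must be zero. Thus $\alpha\in\Phi$.

Otherwise all $n_w$ lie in $\{0,\pm1\}$, and some $n_w$ equals 1. Then $\alpha$ is a difference of two elements of $\Phi$, so $|\alpha|^2$ is even. For $x=\alpha/|\alpha|$, each nonzero $(v_i\cdot x)^2$ equals $s=|\alpha|^2/4$. Equations \eqref{M2} and \eqref{M6} give $s^2-\frac54s+\frac14=0$. So $|\alpha|^2$ is 1 or 4, and therefore 4. Hence $\alpha/2$ is a unit vector having integral inner products with $\Phi$. No such vector exists for $E_8\oplus E_8$. For $D_{16}$ the only ones are $\pm e_i$.

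We conclude that $\Sigma\subset\Psi$ in one of two ways. Either $\Psi=\Phi$; or $\Phi=D_{16}$, $\Psi=C_{16}=D_{16}\cup\{\pm2e_i\}$, and $\Sigma$ contains some $2e_l$.

We claim that $\Sigma$ is closed in $\Psi$. Let $\alpha,\alpha'\in\Sigma$ with $\alpha+\alpha'\in\Psi$. If $\alpha\cdot\alpha'<0$, then $\alpha+\alpha'\in\Sigma$, since $\Sigma$ is a root system. The only other possibility is $\Psi=C_{16}$ and $\{\alpha,\alpha'\}=\pm\{e_i+e_j,e_i-e_j\}$.

Suppose in this case that $2e_i\notin\Sigma$. By reflection, $2e_j\notin\Sigma$, so $l\ne i,j$. The roots $2e_l$, $e_i+e_j$, $e_i-e_j$ then define a homomorphism $SU(2)^3\to G$. Let $R'\subset R$ be the real subspace on which the center of each factor acts by $-1$. Its weights are those $w$ for which $w_l$, $w_i+w_j$ and $w_i-w_j$ are all odd. These are the eight vectors $\pm e_l\pm e_i$, $\pm e_l\pm e_j$. So $R'\otimes\CC\cong\CC^2\otimes\CC^2\otimes\CC^2$. This irreducible representation is quaternionic and has no real form. The contradiction proves the claim.

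Let $\mathfrak k$ be the compact Lie algebra with Cartan subalgebra $\mathfrak t$ and root system $\Psi$. The closed subsystem $\Sigma$ defines a subalgebra of $\mathfrak k$ containing $\mathfrak t$. It is isomorphic to $\mathfrak g$ by an isomorphism which is the identity on $\mathfrak t$. Both $R_0$ and $R+m+2$ have dimension 496 and nonzero weights $\Phi$. So they agree as virtual real representations of $\mathfrak g$, which is (iii). \QED

\pf{Proof of Corollary \ref{twisted}} For trivial $\xi$, \eqref{HLZ} gives (i). The converse and the last assertion follow from Proposition \ref{modular} and its proof. \QED

\section{Factorizations that do not come from a lattice of rank sixteen}

Part (a) of Theorem \ref{sharp} needs a Diophantine lemma. Its proof uses diminishing ranges, a classical device in Waring's problem. Put $\gamma(a)=(a^2,a^4,a^6)$.

\begin{lemma}\label{waring}
For every integer $M_0\ge1$ there are positive integers $L$ and $a_1,\dots,a_k$, with $3\mid L$ and $k\ge M_0$, such that
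$$\gamma(a_1)+\cdots+\gamma(a_k)=\gamma(L)+\gamma(2L)+\gamma(3L).$$
\end{lemma}

\pf{Proof} Let $\mathcal L$ be the lattice with basis $\gamma(1),\gamma(2),\gamma(3)$. For a positive integer $a$, the function $2\cosh(az)-2$ is a monic integral polynomial of degree $a$ in $2\cosh z-2$, without constant term. Expanding modulo $z^8$ shows that $\gamma(a)\in\mathcal L$.

For $\mathbf a\in\RR^3$ put $\Gamma(\mathbf a)=\gamma(a_1)+\gamma(a_2)+\gamma(a_3)$. Let $\omega=\Gamma(1,2,3)$ and $\delta_L=\mathrm{diag}(L^2,L^4,L^6)$, so that $\Gamma(L\mathbf a)=\delta_L\Gamma(\mathbf a)$. The Jacobian of $\Gamma$ at $(1,2,3)$ is nonzero. Hence there is $\eta>0$ such that each point within $2\eta$ of $\omega$ equals $\Gamma(\mathbf a)$ for some $\mathbf a$ with $|a_i-i|\le\frac12$. Fix a positive multiple $\rho$ of 3 with $|\delta_{1/\rho}\omega|<\eta$. Call $\pi\in\mathcal L$ {\it $L$-good} if $|\delta_L^{-1}\pi-\omega|<\eta$.

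Let $\pi$ be $L$-good. Choose $\mathbf a$ as above with $\Gamma(\mathbf a)=\delta_L^{-1}\pi-\delta_{1/\rho}\omega$. Round the entries of $L\mathbf a$ up, to get a triple $\mathbf a'$ of positive integers. Then
$$\left|\delta_{L/\rho}^{-1}\big(\pi-\Gamma(\mathbf a')\big)-\omega\right|=\left|\delta_\rho\big(\Gamma(\mathbf a)-\Gamma(\mathbf a'/L)\big)\right|=O(1/L),$$
uniformly in $\pi$. So there is a power $L_0$ of $\rho$ such that $\pi-\Gamma(\mathbf a')$ is $(L/\rho)$-good whenever $L>L_0$.

Only finitely many vectors are $L_0$-good. Choose an integer $M$ such that, for each such vector $\pi_0$, the coordinates of $\pi_0+M\omega$ in the basis $\gamma(1),\gamma(2),\gamma(3)$ are at least $M_0$. If $L$ is a large power of $\rho$, then $\delta_L\omega-M\omega$ is $L$-good. Repeating the step above down to $L_0$ gives
$$\delta_L\omega=\sum_j\Gamma(\mathbf a'_j)+(\pi_0+M\omega)$$
for some $L_0$-good $\pi_0$. This is the required identity. \QED

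\pf{Proof of Theorem \ref{sharp}} (a) Take $L,a_1,\dots,a_k$ from Lemma \ref{waring}. Map $E_6\times U(1)$ to $E_8$ through $E_6\times SU(3)$, sending $z\in U(1)$ to $\mathrm{diag}(z^{4L/3},z^{L/3},z^{-5L/3})$. Pull the adjoint representation of $E_8\times E_8$ back to $G=E_8\times E_6\times U(1)$. It satisfies \eqref{M6}.

The summand $\mathfrak{su}(3)$ contains three real planes on which $E_8\times E_6$ acts trivially and $U(1)$ acts with charges $L,2L,3L$. Replace them by $k$ such planes with charges $a_1,\dots,a_k$, and call the result $R$. Its kernel is finite, and $\sigma_2,\sigma_4,\sigma_6$ have not changed. By Lemma \ref{criterion}, $I_{12}(R,494-\dim R)$ factorizes. There are at least $2M_0$ nonzero weights, whereas a restriction of $R_0$ has at most 480.

(b) Dividing the anomaly by $k$ replaces $N$ and $\sigma_j$ in Section 1 by $N/k$ and $\sigma_j/k$. Normalize the inner product by $\sum(v_i\cdot x)^2=30k|x|^2$. Then factorization is equivalent to $N=494k$ together with
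\begin{equation}\label{Mk}
\sum_i(v_i\cdot x)^6=\frac54|x|^2\sum_i(v_i\cdot x)^4-\frac{15}2k|x|^6 .
\end{equation}
Formula \eqref{average} follows as before. Since $t(\frac{r+4}4-t)\le\frac{(r+4)^2}{64}$, it gives $\frac{r+4}{64}\ge\frac{r+2}{60}$. That is, $r\le28$.

To attain this value we use the convexity argument behind Hilbert's identities in Waring's problem. Consider the map $v\mapsto v^{\otimes6}$ on the sphere $|v|=2$ in $\RR^{28}$. Its mean is a rational tensor. The mean lies in the relative interior of the convex hull of the image, since the measure has full support. Rational points are dense on the sphere. So the mean is a convex combination of the images of finitely many rational points, and the coefficients can be chosen rational.

Clearing denominators, we obtain $210k$ rational vectors $v_i$ on the sphere, for some $k$, whose averaged sixth moments are those of the sphere. By contraction, the same holds in degrees 2 and 4. Explicitly,
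$$\sum_i(v_i\cdot x)^2=30k|x|^2,\qquad\sum_i(v_i\cdot x)^4=12k|x|^4,\qquad\sum_i(v_i\cdot x)^6=\frac{15}2k|x|^6 .$$
Thus \eqref{Mk} holds. The $v_i$ generate a lattice of rank 28. Let $G$ be the torus with this character lattice, let $R$ be the real representation with weights $\pm v_i$, and let $m=74k$. Then $N=420k+74k=494k$, so the anomaly factorizes. \QED

\end{document}
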